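# Electron parity fixes the sign of the Josephson current through an interacting wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sign of the Josephson coupling through a one-channel wire whose ends are attached to two superconductors. The wire is a chain with arbitrary disorder and arbitrary density-density interaction, and it is treated exactly. For weak tunneling and any superconducting gap, the coupling has the sign $(-1)^N$, where $N$ is the number of electrons. Its magnitude is log-convex in the gate voltage within each Coulomb valley. This proves a conjecture of Rozhkov, Liu, Andreev and Spivak, and corrects their statement that disorder makes the sign random. For a large gap the rule holds to all orders in the contact strength and at every temperature: at fixed parity, the only global minimum of the free energy is at phase $0$ (even) or $\pi$ (odd). In a ring of two such wires with even $N$, the flux that maximizes the critical current is fixed by $N$ modulo 4 and the total spin.

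---

In nanowire and nanotube junctions a gate can add electrons to the weak link one at a time, and a single added electron can reverse the supercurrent [1]. For one orbital the reason is known: an unpaired electron permutes the two electrons of a passing Cooper pair [2]. In a dot with many orbitals, however, parity does not determine the sign [3]. Without interactions or magnetic field, the ground-state coupling is positive [4].

In a long wire the interaction cannot be reduced to a charging energy. Fazio, Hekking and Odintsov [5] attached two superconductors to the side of a clean Luttinger liquid (LL) and worked to lowest order in tunneling. They found a critical current that decays with distance as $d^{-2/g_\rho}$ and, in a ring, depends on $N$ modulo 4 and can change sign. Repulsion enhances any backscattering at such contacts and eventually cuts the liquid [6], so later work has concentrated on wires contacted at their ends [7–10]. In the bosonized partition functions of Refs. [7,8], and in ballistic non-interacting junctions [11], odd parity shifts the phase by $\pi$. Numerical work on short Hubbard chains finds $\pi$ regions at odd filling [12].

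The closest earlier work is that of Rozhkov, Liu, Andreev and Spivak [13]. They kept only the charging energy, took the gap to be large, and worked to lowest order. They proved that the coupling is positive for even $N$, and negative for odd $N$ in a clean wire. They argued that disorder makes the sign random for odd $N$, and conjectured that the alternation survives LL effects.

Here we have two aims. The first is to prove the parity rule for all interactions, all disorder and all gaps, and then to remove the restriction to weak contacts when the gap is large. The second is to find the corresponding exact rule for a ring. The method is the Perron–Frobenius argument used by Lieb and Mattis for the spin of a chain [14] and by Leggett for persistent currents [15]. We extend it to processes that change the number of electrons. We set $\hbar=k_B=1$.

The Hamiltonian is $H=H_{S1}+H_{S2}+H_W+H_T$. The wire has $M\ge2$ sites:

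$$
H_W=-\sum_{j=1}^{M-1}\sum_{s=\uparrow,\downarrow}t_{js}\,(c^\dagger_{j+1,s}c_{js}+{\rm h.c.})+V(\{n_{js}\})-\mu N ,\qquad t_{js}>0 . \tag{1}
$$

Here $V$ is any real function of the occupation numbers. It may contain a random potential, a collinear Zeeman field, and interactions of any range, sign and strength. The gate controls $\mu$. The superconductors are described by

$$
H_{Si}=\sum_k\Big[\xi_{ik}\sum_s a^\dagger_{iks}a_{iks}-\Delta_i\,(e^{i\chi_i}a^\dagger_{ik\uparrow}a^\dagger_{ik\downarrow}+{\rm h.c.})\Big],
$$

with $\Delta_i>0$ and $\chi=\chi_1-\chi_2$. They are attached to the end sites $\ell=1$ and $r=M$:

$$
H_T=\sum_s\big(T_1\Psi^\dagger_{1s}c_{\ell s}+T_2\Psi^\dagger_{2s}c_{rs}+{\rm h.c.}\big),\qquad \Psi_{is}=\sum_k w_{ik}a_{iks}, \tag{2}
$$

where $T_i>0$ and the $w_{ik}$ are real and normalized. The anomalous function of a lead is $\langle{\rm T}_\tau\Psi_{i\downarrow}(\tau)\Psi_{i\uparrow}(0)\rangle=e^{i\chi_i}F_i(\tau)$, with

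$$
F_i(\tau)=\sum_k w_{ik}^2\,\frac{\Delta_i}{2\epsilon_{ik}}\,e^{-\epsilon_{ik}|\tau|}>0,\qquad \epsilon_{ik}=\sqrt{\xi_{ik}^2+\Delta_i^2}. \tag{3}
$$

We call the electrons of one spin direction in one chain a *species* $\alpha$. The wire has two species and the ring will have four. A *sector* is the set of configurations with given numbers $N_\alpha$. We build basis states by ordering the creation operators first by species and then by site, from $\ell$ to $r$. Let $b^\dagger_{\alpha j}$ and $b_{\alpha j}$ fill and empty a site with matrix element $+1$. Then

$$
c^\dagger_{\alpha j}=b^\dagger_{\alpha j}\,(-1)^{\sum_{\gamma<\alpha}N_\gamma}\,(-1)^{\sum_{i<j}n_{\alpha i}} . \tag{4}
$$

In this basis each hop has a negative matrix element, and hops connect all configurations of a sector. Hence, for $\tau>0$, $e^{-\tau H_W}$ has strictly positive entries within each sector. By the Perron–Frobenius theorem, the lowest state $|0\rangle$ of a sector is unique and has strictly positive components.

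The Josephson coupling is governed by the end-to-end Cooperon of two different species,

$$
\Pi_{\alpha\beta}=\langle0|{\rm T}_\tau\, c_{\beta r}(\tau_4)\,c_{\alpha r}(\tau_3)\,c^\dagger_{\alpha\ell}(\tau_1)\,c^\dagger_{\beta\ell}(\tau_2)|0\rangle . \tag{5}
$$

We now show that all 24 time orderings have the same sign. Under ${\rm T}_\tau$ the product can be regrouped as $(c_{\alpha r}c^\dagger_{\alpha\ell})(c_{\beta r}c^\dagger_{\beta\ell})$ at no cost. The two brackets commute, so we may assume $\alpha<\beta$. For a given time ordering there are three sources of signs.

(i) Interleaving the two brackets gives $(-1)^x$. Here $x$ counts the pairs in which a $\beta$ operator stands to the left of an $\alpha$ operator.

(ii) Through the first sign in Eq. (4), each $\beta$ operator detects the current parity of species $\alpha$. That parity has flipped once for every $\alpha$ operator to its right. The two $\beta$ operators together therefore give $(-1)^x$, which cancels (i). The parities of the other species are constant and occur an even number of times.

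(iii) Within species $\alpha$, the second sign in Eq. (4) is $+1$ for $c^\dagger_{\alpha\ell}$. For $c_{\alpha r}$ acting on $n$ electrons it is $(-1)^{n-1}$. If the creation comes first, then $n=N_\alpha+1$ and the sign is $(-1)^{N_\alpha}$. If the annihilation comes first, then $n=N_\alpha$, but time ordering supplies a minus sign, and the result is again $(-1)^{N_\alpha}$. The same holds for $\beta$.

What remains is a product of $b$ operators and factors $e^{-\tau H_W}$ between positive vectors. Thus, *at all times,*

$$
\Pi_{\alpha\beta}=(-1)^{N_\alpha+N_\beta}\,|\Pi_{\alpha\beta}| . \tag{6}
$$

Moreover, $\Pi_{\alpha\beta}\ne0$ on an open set of times. To see this, let the creation come first in each species, unless that species is completely full. Each $b$ or $b^\dagger$ then maps a strictly positive vector to a nonzero nonnegative one, and the next $e^{-\tau H_W}$ restores strict positivity.

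*Wire geometry, weak tunneling.* Let the gate be inside a Coulomb valley, meaning that all ground states of $H_W$ have the same $N$. Take a ground state $|0\rangle$ of definite $S_z$. Its product with the BCS vacua is nondegenerate among states with that total $S_z$. Its energy $E(\chi)$ is therefore analytic in small $T_1,T_2$.

This energy is even in each $T_i$. It is even in $\chi$ by complex conjugation, and it is independent of $\chi$ if either $T_i$ vanishes. The phase first enters through the fourth-order term $-\langle H_TRH_TRH_TRH_T\rangle$, where $R$ is the reduced resolvent of the uncoupled system.

In the phase-dependent processes, every intermediate state contains a lead quasiparticle or has wire charge $N\pm2$. Its excitation energy is strictly positive, so each $R$ can be written as a convergent imaginary-time integral. This gives the term $-E_J\cos\chi$ in the energy, with

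$$
E_J=2T_1^2T_2^2\int_{-\infty}^{\infty} d\tau_2\,d\tau_3\,d\tau_4\;F_1(\tau_1-\tau_2)\,F_2(\tau_3-\tau_4)\,\Pi_{\uparrow\downarrow}. \tag{7}
$$

By Eqs. (3) and (6) the integrand never changes sign, and it does not vanish identically. Hence, *for every wire of the form (1), any gaps $\Delta_i$, and any gate voltage inside a Coulomb valley, the zero-temperature current $I=2e\,\partial E/\partial\chi$ obeys*

$$
I=2eE_J\sin\chi\,\big[1+O(T_1^2+T_2^2)\big],\qquad (-1)^NE_J>0 . \tag{8}
$$

The constant in the error term depends on the wire and the gate voltage. Equation (8) proves the conjecture of Ref. [13]. It covers Luttinger liquids, Wigner crystals, and Mott and Anderson insulators alike. The non-strict inequality carries over to any continuum limit in which $E_J$ converges.

The gate dependence is also constrained. Inside a valley $|0\rangle$ does not depend on $\mu$, so $\mu$ enters Eq. (7) only through the factor $e^{\mu(\tau_3+\tau_4-\tau_1-\tau_2)}$. Thus $|E_J|$ is the two-sided Laplace transform of a positive measure that is not concentrated at a point. The Cauchy–Schwarz inequality gives

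$$
\frac{\partial^2}{\partial\mu^2}\ln|E_J|>0 . \tag{9}
$$

Within a valley the leading-order critical current has no zero, no local maximum, and at most one minimum.

Equation (8) contradicts the random sign expected in Ref. [13], so we check it independently in the model used there. In that model $E_J$ is an alternating sum over single-particle levels $\xi_1<\dots<\xi_M$, with weights $s_p=\psi_p(\ell)\psi_p(r)$. With strong disorder the weights vary exponentially, which suggests that a random term dominates the sum. They are, however, tied to the spectrum. The corner element of the resolvent is $\prod_jt_j/\prod_k(\xi_k-z)$, so

$$
s_p=\frac{\prod_jt_j}{\prod_{k\ne p}(\xi_k-\xi_p)} . \tag{10}
$$

Let $n$ levels be occupied. Then $\sum_{p>n}s_pe^{-\xi_p\tau}$ equals $(-1)^{M-1}\prod_jt_j$ times the divided difference, of order $M-n-1$, of the function $e^{-\xi\tau}/\prod_{k\le n}(\xi-\xi_k)$. For $\tau>0$ this function is completely monotone on $\xi>\xi_n$, so the sum has the sign $(-1)^n$. The sum over holes has the sign $(-1)^{n-1}$ by the same argument. For odd $N$ the two spin directions differ by one in $n$, and the product of their sums is negative for every realization of the disorder.

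*Wire geometry, contacts of any strength.* When the gaps are the largest energies, the leads reduce to pairing fields on the end sites [9]:

$$
H(\chi)=H_W-\lambda_1\big(c^\dagger_{\ell\uparrow}c^\dagger_{\ell\downarrow}+{\rm h.c.}\big)-\lambda_2\big(e^{-i\chi}c^\dagger_{r\uparrow}c^\dagger_{r\downarrow}+{\rm h.c.}\big). \tag{11}
$$

Here $\lambda_i=T_i^2\int F_i\,d\tau>0$, and the normal self-energies are absorbed into $V$. We make no assumption on the size of $\lambda_i$ or on the gate voltage. Equation (11) also includes the zero-bandwidth model of finite-gap leads [16], in which the end sites represent the superconductors.

Now $N$ fluctuates, but $m=N_\uparrow-N_\downarrow$ is conserved, and $(-1)^N=(-1)^m$. We take $|m|<M$, which omits only two fully polarized states that carry no current. Let $\chi_m=0$ for even $m$ and $\chi_m=\pi$ for odd $m$, and put $\vartheta=\chi-\chi_m$.

Order the species as $\uparrow,\downarrow$. By Eq. (4), adding a pair gives the sign $(-1)^{N_\uparrow}$ at $\ell$ and $(-1)^{N_\downarrow}$ at $r$, where the numbers are those before the addition. Multiply every basis state by $(-1)^{N_\uparrow(N_\uparrow-1)/2}$. This changes each pair-adding element by $(-1)^{N_\uparrow}$, so the two signs become $+1$ and $(-1)^m$.

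The Hamiltonian now describes a single particle on the graph of configurations. An edge $e:C\to C'$ is a hop or a pair addition, and it carries the element

$$
\langle C'|H|C\rangle=-h_e\,e^{-i\vartheta a_e},\qquad h_e>0 . \tag{12}
$$

Here $a_e=1$ if a pair is added at $r$, and $a_e=0$ otherwise. For fixed $m$ the graph is connected. It also contains a cycle with net transfer of one pair: add a pair at $\ell$, hop until $r$ is doubly occupied, remove the pair there, and hop back to the initial configuration.

Expand $Z_m={\rm Tr}_m\,e^{-H/T}$ in the off-diagonal elements, and group the closed paths by the net number $n$ of pairs passing through $r$. All weights are positive apart from the phase, and reversing a path changes $n$ to $-n$. Therefore

$$
Z_m(\chi)=\sum_{n=-\infty}^{\infty} z_n\cos n\vartheta,\qquad z_n>0 , \tag{13}
$$

where strict positivity follows by running through the cycle $n$ times. Consequently $Z_m(\chi)<Z_m(\chi_m)$ unless $\vartheta=0$ modulo $2\pi$. The same is true of the sum over all $m$ of one parity.

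Zero temperature needs a separate argument, because a strict inequality could be lost in the limit. Let $E_m(\chi)$ be the lowest energy, and let $\Omega(C)>0$ be the normalized Perron–Frobenius ground state at $\vartheta=0$. Write an arbitrary state as $\phi(C)=\Omega(C)g(C)$, and eliminate the diagonal elements of $H$ with the eigenvalue equation for $\Omega$. This gives

$$
\langle\phi|H(\chi)-E_m(\chi_m)|\phi\rangle=\sum_e W_e\,\big|g(C')-e^{-i\vartheta a_e}g(C)\big|^2 , \tag{14}
$$

with $W_e=h_e\Omega(C)\Omega(C')>0$. If the right side vanishes, then $|g|$ is constant, and going around the cycle forces $e^{i\vartheta}=1$. So $E_m(\chi)>E_m(\chi_m)$ for every other phase.

Next define

$$
\kappa=2\min_u\sum_eW_e\,[u(C')-u(C)-a_e]^2 , \tag{15}
$$

where $u$ runs over real functions. We have $\kappa>0$, since the brackets cannot all vanish along the cycle. Inserting $g=e^{-i\vartheta u}$ in Eq. (14) gives $E_m(\chi)-E_m(\chi_m)\le\kappa\vartheta^2/2$. Inserting the exact eigenvector, $g=1+\vartheta g_1+O(\vartheta^2)$, and keeping only ${\rm Im}\,g_1$ gives the reverse inequality up to $O(\vartheta^3)$. Hence $\kappa=E_m''(\chi_m)$.

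We conclude that *for every wire (1), all $\lambda_1,\lambda_2>0$ and every temperature, the free energy of the model (11) at fixed parity has its only global minimum at $\chi=0$ for even parity and at $\chi=\pi$ for odd parity. At zero temperature,*

$$
0<E_m(\chi)-E_m(\chi_m)\le\tfrac12E_m''(\chi_m)\,(\chi-\chi_m)^2,\qquad 0<|\chi-\chi_m|\le\pi . \tag{16}
$$

Such a junction cannot have its zero-temperature global minimum at an intermediate phase. It can switch between $0$ and $\pi$ only by changing parity. For the lowest energies of the two parities, Eq. (16) also gives

$$
E_{\rm odd}(\pi)-E_{\rm even}(\pi)<E_{\rm odd}(0)-E_{\rm even}(0). \tag{17}
$$

A ground state that is odd at $\chi=0$ is therefore odd at $\chi=\pi$ as well.

We now combine the exact sign with the magnitude for a long clean wire. This step relies on standard open-boundary bosonization [6,8] and is not a lattice theorem. Let the wire have length $L$, a spin-independent interaction with $K=g_\rho/2$, and velocities $v_\rho,v_\sigma\ll\Delta_iL$. The zero modes have energy

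$$
\frac{\pi v_\rho}{4KL}\,\nu^2+\frac{\pi v_\sigma}{L}\,S_z^2,\qquad \nu=N-N_g ,
$$

where $N_g$ is the gate charge. At an open end, the singlet pair operator contains only the charge field and has dimension $1/K$. Let $\tau$ be the time between the two pair events. The oscillators contribute a factor proportional to $L^{-2/K}(1+e^{-\pi v_\rho|\tau|/L})^{-2/K}$. The zero mode contributes $e^{-\pi v_\rho(1\pm\nu)|\tau|/KL}$ for $\tau\gtrless0$. The integral over $\tau$ is an Euler beta function, and

$$
E_J\simeq(-1)^N\,\mathcal C\,L^{1-2/K}\,B\!\left(\frac{1+\nu}{K},\frac{1-\nu}{K}\right), \tag{18}
$$

where $\mathcal C>0$ depends on the contacts and the cutoff. The exponent, and the case $\nu=0$ with even $N$, are due to Takane [8]. For $\eta=Kv_\sigma/v_\rho<1$, the even and odd valleys are $|\nu|<(1\pm\eta)/2$, respectively. The ratio of the critical currents on the two sides of a $0$–$\pi$ transition thus depends only on $K$ and $\eta$. The line shape (18) is log-convex, as Eq. (9) requires.

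*Ring geometry.* Let two chains $A$ and $B$ connect the same two contact points and enclose a flux $\Phi$. Their hoppings are spin independent. The function $V$ depends arbitrarily on the site charges of both arms, so the arms may interact with each other. The tunneling term is

$$
H_T=\sum_s\sum_{a=A,B}\big(T_{1a}\Psi^\dagger_{1s}c_{a\ell s}+T_{2a}e^{i\varphi_a}\Psi^\dagger_{2s}c_{ars}+{\rm h.c.}\big), \tag{19}
$$

with $T_{ia}>0$, $\varphi_A=-\varphi_B=\pi f_\Phi$, and $f_\Phi=\Phi/(h/e)$. We assume that all ground states of the isolated arms have the same charges $(N_A,N_B)$, and that $N=N_A+N_B$ is even.

The spin of each isolated arm is conserved, and the argument of Ref. [14] fixes its value. In the sector with the smallest $|S_z|$ in both arms, the positive ground state overlaps a configuration in which all electrons are paired on sites, except one in each odd arm. Each arm therefore has spin $0$ or $1/2$. Every other multiplet has a member in this sector and so lies higher. The total spin is $S=0$ if both arms are even, and $S=0$ or $1$ if both are odd.

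Since $H_T$ conserves the total spin, fourth-order perturbation theory applies separately to each $S$. The phase-dependent energy is

$$
-J_A\cos(\chi+2\pi f_\Phi)-J_B\cos(\chi-2\pi f_\Phi)-J_\times\cos\chi . \tag{20}
$$

The first two terms describe a pair that passes through one arm, and the last a pair split between the arms. Consider a state with definite $S_z$ in each arm. Only processes that restore all four numbers $N_\alpha$ contribute to its expectation value. Each is given by Eq. (7), with the appropriate tunneling amplitudes and with $\Pi_{a\uparrow,b\downarrow}$ in place of $\Pi_{\uparrow\downarrow}$.

By Eq. (6), $J_A$ and $J_B$ have the sign $(-1)^{N_A}=(-1)^{N_B}$. They do not depend on the spin state, because a process in one arm commutes with spin rotations of the other. The two contributions to $J_\times$ have the signs $(-1)^{N_{A\uparrow}+N_{B\downarrow}}$ and $(-1)^{N_{B\uparrow}+N_{A\downarrow}}$, which agree because $N$ is even. There are three cases.

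(i) If both arms are even, the sign of $J_\times$ is $(-1)^{N/2}$.

(ii) If both are odd, the triplet state $|\!\uparrow_A\uparrow_B\rangle$ has $N_{A\uparrow}+N_{B\downarrow}=N/2$. The sign of $J_\times^{S=1}$ is again $(-1)^{N/2}$.

(iii) The state $|\!\uparrow_A\downarrow_B\rangle$ has $N_{A\uparrow}+N_{B\downarrow}=N/2+1$, so its expectation value $J_\times^{\uparrow\downarrow}$ has the opposite sign. This state has equal singlet and triplet weights, and hence $J_\times^{S=0}=2J_\times^{\uparrow\downarrow}-J_\times^{S=1}$. Both terms on the right have the sign $-(-1)^{N/2}$.

In all cases $J_\times$ is nonzero and has the sign $(-1)^{N_A+N/2+S}$. Hence, *for arbitrary spin-independent interactions, disorder and gaps, the leading-order critical current of the ring in the state of spin $S$ is*

$$
I_c=2e\,\Big|\,|J_A|e^{2\pi if_\Phi}+|J_B|e^{-2\pi if_\Phi}+(-1)^{N/2+S}|J_\times|\,\Big| . \tag{21}
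$$

*It is largest exactly at integer $f_\Phi$ if $N/2+S$ is even, and exactly at half-integer $f_\Phi$ if $N/2+S$ is odd.* The last statement follows from the triangle inequality.

Equation (21) is an exact counterpart, for a ring cut at its contacts, of the modulo-4 effect of Ref. [5]. It extends results for two single-level dots [17] to arms of any length. For odd $N$ the two split processes have opposite signs, and the argument gives no rule.

For two long, independent LL arms, bosonization again supplies the magnitudes. The electron operator at an open end has dimension $(1+1/K)/4$. Therefore $|J_\times|\propto L^{-1/K}$, while $|J_{A,B}|\propto L^{1-2/K}$. For repulsion the split pairs dominate, as in LL entanglers [18], and $I_c\propto L^{-2/g_\rho}$, which is the exponent of Ref. [5]. Equation (6) excludes any cancellation in this amplitude and fixes its sign. At zero flux, a long repulsive ring with two even arms and $N\equiv2\pmod4$ is then a $\pi$ junction, although neither arm has an unpaired spin.

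These results have definite limits. End contacts and nearest-neighbor hopping are both needed. A weakly coupled, singly occupied site that lies beyond a contact, or is bypassed by a longer hop, changes the parity without changing the sign of the current. The theorems therefore do not cover the uncut side contacts of Ref. [5]. Equation (16) does not exclude additional local minima.

We have also not treated a general finite gap and strong tunneling together. There the fixed-parity statement fails as it stands, because the odd electron can sit in a decoupled quasiparticle state of a lead. Whether the rule still holds for the overall ground state remains open.

In summary, the end-to-end Cooperon of an interacting one-channel wire has a fixed sign. This makes the alternation between $0$ and $\pi$ junctions exact at weak tunneling for any gap, and at any contact strength for a large gap, whatever the disorder and the interaction. The same property restricts the gate dependence of the critical current and gives a modulo-4 rule for a ring.

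**References**

[1] J. A. van Dam *et al.*, Nature **442**, 667 (2006); J.-P. Cleuziou *et al.*, Nat. Nanotechnol. **1**, 53 (2006).

[2] L. I. Glazman and K. A. Matveev, JETP Lett. **49**, 659 (1989); B. I. Spivak and S. A. Kivelson, Phys. Rev. B **43**, 3740 (1991).

[3] A. V. Rozhkov, D. P. Arovas, and F. Guinea, Phys. Rev. B **64**, 233301 (2001).

[4] M. Titov, Ph. Jacquod, and C. W. J. Beenakker, Phys. Rev. B **65**, 012504 (2001).

[5] R. Fazio, F. W. J. Hekking, and A. A. Odintsov, Phys. Rev. Lett. **74**, 1843 (1995), arXiv:cond-mat/9407124; Phys. Rev. B **53**, 6653 (1996).

[6] M. Fabrizio and A. O. Gogolin, Phys. Rev. B **51**, 17827 (1995).

[7] D. L. Maslov, M. Stone, P. M. Goldbart, and D. Loss, Phys. Rev. B **53**, 1548 (1996).

[8] Y. Takane, J. Phys. Soc. Jpn. **71**, 550 (2002).

[9] I. Affleck, J.-S. Caux, and A. M. Zagoskin, Phys. Rev. B **62**, 1433 (2000).

[10] J.-S. Caux, H. Saleur, and F. Siano, Phys. Rev. Lett. **88**, 106402 (2002).

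[11] S. V. Sharov and A. D. Zaikin, Phys. Rev. B **71**, 014518 (2005).

[12] F. S. Bergeret, A. Levy Yeyati, and A. Martín-Rodero, arXiv:0707.3897.

[13] A. V. Rozhkov, T. Liu, A. V. Andreev, and B. Z. Spivak, arXiv:2202.08039.

[14] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

[15] A. J. Leggett, in *Granular Nanoelectronics*, edited by D. K. Ferry, J. R. Barker, and C. Jacoboni (Plenum, New York, 1991).

[16] E. Vecino, A. Martín-Rodero, and A. Levy Yeyati, Phys. Rev. B **68**, 035105 (2003).

[17] M.-S. Choi, C. Bruder, and D. Loss, Phys. Rev. B **62**, 13569 (2000); B. Probst *et al.*, arXiv:1606.07297.

[18] P. Recher and D. Loss, Phys. Rev. B **65**, 165327 (2002); C. Bena, S. Vishveshwara, L. Balents, and M. P. A. Fisher, Phys. Rev. Lett. **89**, 037901 (2002).
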